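# Gradient estimates for singular parabolic measure data problems in the full range 1 < p < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global Calderón–Zygmund estimates for parabolic equations of $p$-Laplace type with measure data for every $1<p<2$. Previous estimates required $p>2n/(n+1)$ and contained a scaling deficit that blows up at this exponent. Our estimate uses an intrinsic fractional maximal function and has no deficit. We also prove a converse for nonnegative measures, and an existence criterion with a sharp exponent.

## 1. Introduction

Let $n\ge2$ and $1<p<2$. Let $\Omega\subset\mathbb R^n$ be a bounded domain of diameter $R_\Omega$, and let $\Omega_T=\Omega\times(0,T)$. Let $\mu$ be a finite signed measure on $\Omega_T$, extended by zero, and put $M=|\mu|(\Omega_T)$. We study

$$u_t-\operatorname{div}a(Du,x,t)=\mu\ \text{ in }\Omega_T,\qquad u=0\ \text{ on the parabolic boundary}.\tag{1.1}$$

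The field $a(\xi,z)$ is measurable in $z=(x,t)\in\mathbb R^{n+1}$, vanishes at $\xi=0$, and satisfies

$$\begin{aligned}|a(\xi,z)-a(\zeta,z)|&\le L(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|,\\ (a(\xi,z)-a(\zeta,z))\cdot(\xi-\zeta)&\ge L^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .\end{aligned}\tag{1.2}$$

These conditions follow from those of Park and Shin [PS]. As in [PS], for $\delta<1/8$ the pair $(a,\Omega)$ is *$(\delta,R)$-vanishing* if the following two conditions hold for all $r\le R$.

* For every ball $B$ of radius $r$ and every bounded interval $I$,
$$\frac1{|B\times I|}\iint_{B\times I}\sup_{\xi\ne0}|\xi|^{1-p}\Big|a(\xi,x,t)-\frac1{|B|}\int_Ba(\xi,y,t)\,dy\Big|\,dx\,dt\le\delta .$$
* In suitable coordinates centred at any point of $\partial\Omega$, we have $B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}$.

Let $T_k(s)=\max\{-k,\min\{k,s\}\}$. *Renormalized solutions* are those of [PP] and [PS, Definition 1.1]. We use only the following part of the definition. First, $u\in L^1(\Omega_T)$ and $T_k(u)\in L^p(0,T;W^{1,p}_0(\Omega))$. Second, $T_k(u)$, extended by zero for $t<0$, solves the equation in $\Omega\times(-\infty,T)$ with a measure $\mu_k$ in place of $\mu$, where $|\mu_k|\le\omega_k$ and $\omega_k\to|\mu|$ tightly. As usual, $Du=DT_k(u)$ on $\{|u|<k\}$.

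### Known results

Write
$$Q_r^\lambda(x,t)=B_r(x)\times(t-\lambda^{2-p}r^2,\,t+\lambda^{2-p}r^2),\qquad \mathbf M_1\mu(z)=\sup_{r>0}\frac{|\mu|(Q^1_r(z))}{r^{n+1}}.$$
For $\frac{2n}{n+1}<p\le2-\frac1{n+1}$, $q>0$ and small $\delta$, Park and Shin [PS] proved

$$\iint_{\Omega_T}|Du|^q\le C\iint_{\Omega_T}(\mathbf M_1\mu)^{d_*q}+CM^{\beta_0},\qquad d_*=\frac2{(n+1)p-2n},\tag{1.3}$$

where $\beta_0=\min\{1,\frac{q(n+2)}{(n+1)p-n}\}$. They also proved an estimate of elliptic type for product measures. The range $p>2-\frac1{n+1}$ is due to Byun, Park and Shin [BPS].

The interior intrinsic potential estimates of Kuusi–Mingione [KM] and Dong–Zhu [DZ] also require $p>\frac{2n}{n+1}$, as do the Marcinkiewicz estimates of Park [P]. For $p\le\frac{2n}{n+1}$, the related results I know are these.

* For $L^1$ data, $Du$ belongs to weak $L^{p/2}$; see [AMST].
* For $L^m$ data, Andrade, Bögelein, Duzaar and Moring [ABDM] obtain sharp interior $L^q$ estimates for systems when $q>p>\frac{2n}{n+2}$; see also [AnM].
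* For data in divergence form, Chen, Nguyen and Zhao [CNZ] treat $p\le\frac{2n}{n+2}$ when $q>\frac{n(2-p)}2$.

The elliptic theory, by contrast, covers all $p>1$ [NP].

### New results

Define the *intrinsic fractional maximal function*, with $\sup\emptyset=0$, by

$$\mathcal M\mu(z)=\sup\big\{\lambda>0:\ |\mu|(Q^\lambda_r(z))>\lambda r^{n+1}\text{ for some }0<r\le R_\Omega\big\}.$$

The quotient $|\mu|(Q_r^\lambda)/r^{n+1}$ is the one used in [KM, BPS, PS].

**Theorem A.** *Let $1<p<2$ and $p/2<q<\infty$. There is $\delta=\delta(n,p,L,q)>0$ such that, if $(a,\Omega)$ is $(\delta,R)$-vanishing, every renormalized solution of (1.1) satisfies*

$$\iint_{\Omega_T}|Du|^q\le C\iint_{\Omega\times\mathbb R}(\mathcal M\mu)^q+CM^{q+2-p}.\tag{1.4}$$

*The constant $C=C(n,p,L,q,R,R_\Omega)$ is independent of $T$.*

All three terms scale alike under $u\mapsto\lambda u(x,\lambda^{p-2}t)$. For $q<p/2$ the left side is controlled by the total mass alone, by (2.6) below.

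**Corollary B.** *Under the assumptions of Theorem A the following hold.*

1. *If $\mu=\mu_t\,dt$, the integral on the right of (1.4) may be replaced by $\iint_{\Omega_T}(\mathbf M_1\mu_t)^{q/(p-1)}$. Here $\mathbf M_1\mu_t(x)=\sup_r r^{1-n}|\mu_t|(B_r(x))$.*
2. *If $\mu\in L^m(\Omega_T)$ with $1<m<n+2$, and $q=\frac{m((n+1)p-n)}{n+2-m}>\frac p2$, then $|Du|\in L^q(\Omega_T)$.*
3. *If $\frac{2n}{n+1}<p\le2-\frac1{n+1}$, then (1.4) implies (1.3).*

Part 1 extends the product-measure theorem of [PS]. The exponent in part 2 is the sharp one of [ABDM], now obtained globally and for all $1<p<2$ in the scalar case. For the same data, (1.3) gives only the smaller exponent $\frac{m(n+2)}{(n+2-m)d_*}$, which tends to $0$ as $p\downarrow\frac{2n}{n+1}$. So (1.4) is a strict improvement even in the range of [PS].

The proof also gives half a derivative in time. Extend $u$ by zero to $\mathbb R^{n+1}$. In analogy with [H], call $g\ge0$ a *parabolic gradient* of $u$ if, outside a null set,

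$$|u(x,t)-u(y,s)|\le G|x-y|+G^{p/2}|t-s|^{1/2},\qquad G=\max\{g(x,t),g(y,s)\}.\tag{1.5}$$

Then $|Du|\le g$ a.e., because the weak gradient of $T_k(u)(\cdot,t)$ is a.e. its approximate gradient.

*Admissible solutions* are defined in Section 2. They are distributional solutions satisfying entropy inequalities, and they include all renormalized solutions.

**Theorem C.** *Let $p,q,a,\Omega$ be as in Theorem A.*

1. *If $\mathcal M\mu\in L^q(\Omega\times\mathbb R)$, there is an admissible solution on $\Omega\times(0,\infty)$. Every such solution has a parabolic gradient $g$ for which $\iint g^q$ is bounded by the right side of (1.4).*
2. *Conversely, let $\mu\ge0$ be supported away from $\partial\Omega\times\mathbb R$. If an admissible solution on $\Omega\times(0,\infty)$ has a parabolic gradient in $L^q$, then $\mathcal M\mu\in L^q(\Omega\times\mathbb R)$.*
3. *If $p\le\frac{2n}{n+1}$, there is $\mu\ge0$ with $\mathcal M\mu\in L^s(\Omega\times\mathbb R)$ for all $p-1<s<p/2$ for which no admissible solution exists.*

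The endpoint $q=p/2$ is not treated here.

### The method

For small $p$, solutions of the homogeneous equation may be unbounded, so the usual comparison argument fails. We use a stopping time in the style of [AM], but stop when the bad set has a *small* density $\varepsilon$. In a stopping cylinder, a truncation of $u$ is a bounded solution with a measure of mass $O(\varepsilon)$. This measure can create large gradients only on a set of size $O(\varepsilon^{1+\kappa})$, which is the required gain.

Oscillations are measured by medians, in the manner of John and Strömberg [S]. This allows exponents below $1$. A separate argument provides the initial integrability needed for absorption.

## 2. Admissible solutions

Unless stated otherwise, constants depend only on $n,p,L$. We write $Q_r=Q^1_r(0)$ and $p'=p/(p-1)$, and we often omit $z$ from $a(\xi,z)$. Suprema in time are essential suprema.

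The cylinders $Q_r^\lambda$ are the balls of the metric
$$d_\lambda(z,z')=\max\{|x-x'|,(\lambda^{p-2}|t-t'|)^{1/2}\}.$$
The associated centred maximal operator $\mathbf M^\lambda$ is of weak type $(1,1)$, uniformly in $\lambda$. By (1.2), $a(\xi)\cdot\xi\ge|\xi|^p/L$ and $|a(\xi)-a(\zeta)|\le L|\xi-\zeta|^{p-1}$.

For $r\le R$, flatness gives

$$|B_r(y)\setminus\Omega|\ge(7/16)^n|B_r|\quad(y\in\partial\Omega),\qquad |B_r(y)\cap\Omega|\ge c|B_r|\quad(y\in\Omega).\tag{2.1}$$

Let $\Omega^h=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<h\}$. If $v\in W^{1,p}$ vanishes off $\Omega$ and $h$ is small, Poincaré's inequality on boundary balls gives

$$\int_{\Omega^h}|v|^p\le Ch^p\int_{\Omega^{2h}}|Dv|^p.\tag{2.2}$$

This also holds locally, and for half-spaces.

We call $w$ a *bounded solution with measure $\nu$* in an open set $U$ if $w\in L^\infty(U)$, $Dw\in L^p_{\rm loc}(U)$, $w=0$ off $\Omega\times\mathbb R$, and $w_t-\operatorname{div}a(Dw)=\nu$ in $U\cap(\Omega\times\mathbb R)$. The measure $\nu$ is carried by this last set and is locally finite in $U$.

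**Lemma 2.1.** *Let $w\in L^\infty$, $Dw\in L^p_{\rm loc}$ and $A\in L^{p'}_{\rm loc}$. Suppose that $w_t-\operatorname{div}A=\nu$ is a measure in an open set. Then, for $S\in C^2(\mathbb R)$,*
$$\partial_tS(w)-\operatorname{div}(S'(w)A)+S''(w)A\cdot Dw\le\sup_{|s|\le\|w\|_\infty}|S'(s)|\;|\nu| .$$
*If $w$ is a bounded solution in $U$, $A=a(Dw)$ and $S(0)=S'(0)=0$, this holds in all of $U$.*

*Proof.* Mollify the equation in $(x,t)$, multiply by $S'$ of the mollified function, and pass to the limit.

For the last claim, multiply the test function by a cutoff $\chi_h\in C_c^\infty(\Omega)$ with $\chi_h=1$ on $\Omega\setminus\Omega^h$ and $|D\chi_h|\le C/h$. Since $|S'(w)|\le C|w|$, the term containing $D\chi_h$ tends to zero by (2.2). ∎

The next lemma is a variant of a result of Boccardo and Murat [BM].

**Lemma 2.2.** *Let $\partial_tw_j-\operatorname{div}a_j(Dw_j)=\nu_j$ in a bounded open set $U$, where the $a_j$ satisfy (1.2). Suppose that $\|w_j\|_\infty$, $\|Dw_j\|_p$ and $|\nu_j|(U)$ are bounded. Assume one of the following.*

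* *(i) $a_j$ is independent of $j$.*
* *(ii) There are fields $b_j(\xi,t)$ satisfying (1.2) with $\sup_\xi|\xi|^{1-p}|a_j-b_j|\to0$ in $L^1(U)$.*

*Then, along a subsequence, $w_j$ and $Dw_j$ converge in $L^1(U)$.*

*Proof.* For fixed $h$, the spatial mollifications of $w_j$ at scale $h$ are bounded in $BV_{\rm loc}$. They lie within $Ch$ of $w_j$ in $L^1_{\rm loc}$. So we may assume that $w_j\to w$ in every $L^s$ with $s<\infty$, that $a_j(Dw_j)\rightharpoonup A$ in $L^{p'}$, and that $\nu_j$ converges weakly.

Apply Lemma 2.1 to $e_j=w_j-w$, with $S(0)=S'(0)=0$ and $1_{[-h,h]}\le S''\le1_{[-2h,2h]}$. For a cutoff $\varphi$ we obtain
$$\limsup_j\iint\varphi\,(a_j(Dw_j)-A)\cdot D[S'(e_j)]\le Ch .$$
We claim that $A$ can be replaced here by $a_j(Dw)$. In case (i) this is clear, since $D[S'(e_j)]\rightharpoonup0$ in $L^p$.

In case (ii), $a_j(Dw)-b_j(Dw)\to0$ in $L^{p'}$. Also,
$$|b_j(Dw(x+y,t),t)-b_j(Dw(x,t),t)|\le L|Dw(x+y,t)-Dw(x,t)|^{p-1}.$$
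Hence $b_j(Dw)$ is approximated in $L^{p'}_{\rm loc}$ by its spatial mollifications, uniformly in $j$. For a fixed mollification, integrate by parts and use $S'(e_j)\to0$ in $L^p$. This proves the claim.

Thus $J_j=(a_j(Dw_j)-a_j(Dw))\cdot De_j\ge0$ satisfies $\limsup_j\iint_{|e_j|\le h}\varphi J_j\le Ch$ for every $h$. Therefore $J_j\to0$ in measure. By (1.2), $De_j\to0$ in measure, and hence in $L^1$. ∎

**Definition 2.3.** Let $\omega\ge0$ be a finite measure on $\mathbb R^{n+1}$ and let $0<T\le\infty$. The class $\mathcal S(\omega,T)$ consists of the functions $u$, zero off $\Omega_T$, with the following properties.

* On bounded time intervals, $T_k(u)\in L^p_tW^{1,p}_0(\Omega)$ for all $k$, and both $u$ and $A=a(Du)$ are integrable.
* For every convex $S\in C^2(\mathbb R)$ with $S''$ of compact support,
$$\partial_tS(u)-\operatorname{div}(S'(u)A)+S''(u)A\cdot Du\le\|S'\|_\infty\,\omega\tag{2.3}$$
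in $\Omega\times(-\infty,T)$. If $S(0)=S'(0)=0$, this holds in $\mathbb R^n\times(-\infty,T)$.

An *admissible solution* is a function $u\in\mathcal S(|\mu|,T)$ with $u_t-\operatorname{div}A=\mu$ in $\Omega\times(-\infty,T)$.

When working with $\omega$, we write $M$ for its total mass.

Let $u\in\mathcal S(\omega,T)$, $l\ge0$, $h>0$ and $0\le\eta\in C_c^\infty(\mathbb R^n)$. In (2.3) take even functions $S$ with $S(0)=0$ and $S''\uparrow h^{-1}1_{\{l<|s|<l+h\}}$. Test with $\eta$ times a decreasing cutoff in time. This gives

$$\sup_t\int\eta(|u|-l)_+\,dx+\frac1h\iint_{l<|u|<l+h}\eta|Du|^p\le C\int\eta\,d\omega+C\iint_{|u|>l}|Du|^{p-1}|D\eta|,\tag{2.4}$$

where the first term is obtained by letting $h\to0$. Taking $\eta=1$ on $\Omega$ and using Poincaré's inequality, we get

$$\sup_t\|u(t)\|_1\le CM,\qquad\iint|DT_k(u)|^p\le CkM,\qquad|\{|u|>k\}|\le CR_\Omega^pMk^{1-p}.\tag{2.5}$$

For all $\tau,k,\lambda>0$ it follows that

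$$|\{|Du|>\lambda,\ t<\tau\}|\le|\{|u|>k,\ t<\tau\}|+CMk\lambda^{-p}.\tag{2.6}$$

With $k=\tau^{1/2}\lambda^{p/2}$, the right side is at most $CM\tau^{1/2}\lambda^{-p/2}$.

**Lemma 2.4 (truncation).** *Let $u\in\mathcal S(\omega,T)$, let $U\subset\{t<T\}$ be open, and let $l\in\mathbb R$, with $l=0$ unless $U\subset\Omega\times\mathbb R$. Then $w=T_k(u-l)$ is a bounded solution in $U$. For $0\le\varphi\in C_c^\infty(U)$, its measure satisfies*

$$\int\varphi\,d|\nu|\le5\int\varphi\,d\omega+\iint(|u-l|-k)_+\,\varphi_t+\iint_{|u-l|>k}|A||D\varphi|.\tag{2.7}$$

*In particular, the measure of $T_k(u)$ has total variation at most $5M$.*

*Proof.* Taking $S(s)=\pm s$ shows that $\pi_0=u_t-\operatorname{div}A$ is a measure with $|\pi_0|\le\omega$ in $\Omega\times(-\infty,T)$.

Let $y_\pm=(\pm(u-l)-k)_+$. Approximating these convex functions of $u$ in (2.3) gives
$$\pi_\pm:=\partial_ty_\pm\mp\operatorname{div}(1_{\{y_\pm>0\}}A)\le\omega\quad\text{in }U.$$
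So $\pi_\pm$ are measures, and $|\pi_\pm|\le2\omega-\pi_\pm$. Since $\nu=\pi_0-\pi_++\pi_-$ in $U\cap(\Omega\times\mathbb R)$, we obtain (2.7).

For the last claim, take $\varphi$ independent of $x$ on $\Omega$ and nonincreasing for $t>0$. ∎

It is important that (2.7) contains $\varphi_t$ and not $|\varphi_t|$.

**Lemma 2.5.**

1. *Let $u_j\in\mathcal S(\omega_j,T)$ be equi-integrable on bounded sets. Suppose that $\omega_j\rightharpoonup\omega$ with bounded masses. Then, along a subsequence, $u_j\to u\in\mathcal S(\omega,T)$ and $a(Du_j)\to a(Du)$, both in $L^1$ on bounded sets.*
2. *Every renormalized solution is admissible.*
3. *If $u\in\mathcal S(\omega,T)$, then for a.e. $T'<T$ the restriction of $u$ to $\{t<T'\}$ extends to an element of $\mathcal S(\omega,\infty)$.*

*Proof.* (1) By (2.5) and Lemmas 2.4 and 2.2, we may assume that $T_k(u_j)$ and $DT_k(u_j)$ converge in $L^1$ on bounded sets for all $k\in\mathbb N$. Hence $u_j$ and $Du_j$ converge in measure there. The fields $a(Du_j)$ are equi-integrable by (2.6), since $p-1<p/2$. Now pass to the limit in (2.3), using Fatou's lemma for the term containing $S''$.

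(2) By Lemma 2.1, $T_k(u)\in\mathcal S(\omega_k,T)$. Apply (1). The measures $\mu_k$ in the definition converge to $\mu$, which gives the equation.

(3) Let $T'$ be a Lebesgue point of $t\mapsto u(t)\in L^1(\Omega)$. Let $v_j$ be the weak solution of the homogeneous Dirichlet problem for $t>T'$ with initial value $T_j(u(T'))$. It exists by monotone operator theory [Li], and it is bounded by the maximum principle. Extend it by zero for $t<T'$.

By Lemma 2.1, $v_j\in\mathcal S(|u(T')|\,dx\otimes\delta_{T'},\infty)$. By $L^1$ contraction, $v_j$ converges in $C([T',\infty);L^1)$ to some $v$. By (1), $v$ belongs to the same class.

Glue $u$ and $v$ at $T'$. Their $L^1$ traces agree, so the boundary terms at $T'$ in (2.3) cancel. ∎

## 3. A superlinear estimate for bounded solutions

Let $\Pi$ be an open half-space or all of $\mathbb R^n$. We first prove a Lipschitz bound by the classical method of DiBenedetto, Friedman and Choe (see [DiB, Chapter VIII]). We include the proof because we need all $p>1$, measurable dependence on $t$, and a flat boundary.

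**Lemma 3.1.** *Let $b(\xi,t)$ be smooth in $\xi$, with $b(0,\cdot)$ bounded. Suppose that, for some $\varsigma\in(0,1]$,*
$$|D_\xi b|\le L_1\vartheta(\xi),\qquad D_\xi b\,\zeta\cdot\zeta\ge L_1^{-1}\vartheta(\xi)|\zeta|^2,\qquad\vartheta(\xi)=(\varsigma+|\xi|)^{p-2}+\varsigma .$$
*Let $v\in L^2_tW^{1,2}_x$ solve $v_t=\operatorname{div}b(Dv,t)$ in $Q_6\cap(\Pi\times\mathbb R)$, with $v=0$ on $\partial\Pi$ and $|v|\le k$. Then $|Dv|\le K_0(n,p,L_1,k)$ in $Q_2\cap(\Pi\times\mathbb R)$.*

*Proof.* *Interior bound.* Suppose first that $v$ is a solution in $Q_1$. By difference quotients, each $D_jv$ solves the uniformly parabolic linear equation with matrix $D_\xi b(Dv,t)$. So $Dv$ is locally bounded, and convex Lipschitz functions of $Dv$ are subsolutions.

Put $G=\max\{1,|Dv|\}$. Let $W$ be either $G$ or one of the functions $\max\{1,\pm D_jv\}$. Where $DW\ne0$ we have $cG^{p-2}\le\vartheta(Dv)\le2$. Testing with $W^{s-1}\eta^2$, where $s\ge2$ and $\eta\in C_c^\infty(Q_1)$, gives

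$$\sup_t\int W^s\eta^2+\iint G^{p-2}W^{s-2}|DW|^2\eta^2\le Cs\iint G^s(|D\eta|^2+|\eta\eta_t|).\tag{3.1}$$

For $W=\max\{1,\pm D_jv\}$ and $\beta=s-1+p/2$ we have
$$\iint W(W^\beta-1)\eta^2=\mp\iint v\,D_j\big((W^\beta-1)\eta^2\big),\qquad W^{\beta-1}|DW|\le G^{p-2}W^{s-2}|DW|^2+G^s .$$
Use (3.1), and sum over $j$ and both signs. This yields
$$\iint G^{s+p/2}\eta^2\le C(s,k)\iint G^s(\eta^2+|D\eta|^2+|\eta\eta_t|).$$
Take $s=2n$ and let $\eta$ be a high power of a cutoff. Young's inequality then gives $\iint_{Q_{1/2}}G^{2n}\le C$.

Next apply (3.1) with $W=G$. On each time slice use
$$\int f^2G^{s/n}\le C\|f\|_{W^{1,2}}^2\Big(\int G^s\Big)^{1/n},\qquad f=G^{(s+p-2)/2}.$$
For $\frac14\le r'<r\le\frac12$ we obtain
$$\iint_{Q_{r'}}G^{(1+1/n)s+p-2}\le\Big(\frac{Cs^3}{(r-r')^2}\iint_{Q_r}G^s\Big)^{1+1/n}.$$
Starting from $s_0=2n$, the successive exponents satisfy $s_i-n(2-p)=np(1+1/n)^i$. Moser iteration therefore gives $G\le C$ in $Q_{1/4}$.

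*Boundary bound.* Let $x_0\in\partial\Pi\cap B_4$ and $|t_0|<25$. Let $B_\varrho(x_1)$ be the exterior ball touching $\partial\Pi$ at $x_0$. On $(\Pi\cap B_{2\varrho}(x_1))\times(t_0-1,t_0)$ put
$$\psi=2k\big(1-\varrho^\alpha|x-x_1|^{-\alpha}\big)+k(t_0-t).$$
For $\alpha=\alpha(n,L_1)\ge1$ large,
$$\operatorname{div}b(D\psi,t)\le-c\,\vartheta(D\psi)\varrho^{-2}\le-c\varrho^{-p}.$$
So $\psi$ is a supersolution once $\varrho$ is small, independently of $\varsigma$. It dominates $v$ on the parabolic boundary. The same argument applies to $-v$.

Comparison gives $|v|\le C\operatorname{dist}(x,\partial\Pi)$ in $Q_3$. Now let $(x,t)\in Q_2$ and $r=\min\{\frac12,\operatorname{dist}(x,\partial\Pi)\}$. Apply the interior bound to $r^{-1}v(x+r\,\cdot,t+r^2\,\cdot)$. ∎

From now on, let $\kappa=\dfrac{p-1}{2n+p}$.

**Proposition 3.2.** *Given $k\ge1$, there are $K$ and $C$, depending only on $n,p,L,k$, with the following property. For each $m\in(0,1]$ there is $\delta>0$ such that, if $(a,\Omega)$ is $(\delta,20)$-vanishing and $w$ is a bounded solution in $Q_8$ with $|w|\le k$ and $|\nu|(Q_8)\le m$, then*

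$$\iint_{Q_2}(|Dw|-K)_+\le Cm^{1+\kappa}.\tag{3.2}$$

*Proof.* Lemma 2.1 with $S(s)=s^2$ gives $\iint_{Q_7}|Dw|^p\le C$. So we may assume that $m$ is small.

**Step 1: the frozen problem.** Suppose that $a=b(\xi,t)$ and that the domain is $\Pi$. In this step we only need $w$ to be a solution in $Q_7$ with $\iint_{Q_7}|Dw|^p\le C$. Put $A=b(Dw,t)$ and $O=B_6\cap\Pi$.

Let $w_i=\chi_i(w*\phi_i)$. Here $\chi_i(x)$ cuts off a strip of width $h_i\to0$ along $\partial\Pi$, and $\phi_i$ is a space-time mollifier of sufficiently small radius. Then $|w_i|\le k$, and $Dw_i\to Dw$ in $L^p(Q_6)$ by (2.2). Moreover,
$$\partial_tw_i=\operatorname{div}\big(\chi_i(A*\phi_i)\big)-D\chi_i\cdot(A*\phi_i)+f_i,\qquad f_i=\chi_i(\nu*\phi_i),\quad\|f_i\|_1\le m.$$
By (2.2), the middle term tends to zero in $L^{p'}_tW^{-1,p'}(O)$.

Let $b_i$ be the mollification of $b$ in $\xi$ at scale $\varsigma_i$, plus $\varsigma_i\xi$. It satisfies the hypotheses of Lemma 3.1 with $L_1=L_1(n,p,L)$. If $\varsigma_i\to0$ fast enough, then
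$$\partial_tw_i-\operatorname{div}b_i(Dw_i)=f_i+F_i,\qquad F_i\to0\ \text{ in }L^{p'}_tW^{-1,p'}(O).$$

Let $v_i$ solve $\partial_tv_i=\operatorname{div}b_i(Dv_i)$ in $O\times(-36,36)$ with the parabolic boundary values of $w_i$. Then $|v_i|\le k$, so $|Dv_i|\le K_0$ in $Q_2$. Put $e=w_i-v_i$, extended by zero off $\Pi$, and
$$J=(b_i(Dw_i)-b_i(Dv_i))\cdot De\ge c(1+|Dw_i|+|Dv_i|)^{p-2}|De|^2 .$$
In particular, $J\ge c|De|^p-C(1+|Dw_i|)^p$ everywhere, and $J\ge c\min\{|De|^2,|De|^p\}$ in $Q_2$.

Testing the equation for $e$ with $e$ first shows that $\|De\|_p$ is bounded. Set $h=m^{p/(2n+p)}$. For large $i$, testing with $e$ and with $T_h(e)$ then gives

$$\iint J\le Cm,\qquad\iint_{|e|<h}J\le2hm,\qquad\sup_t|\{|e(t)|>h/2\}|\le Cm/h.\tag{3.3}$$

Fix $t$. Let $Z=B_2\cap\{|e(t)|>h/2\}$ and $y=\min\{(|e|-h/2)_+,h/2\}$. Since $m/h$ is small, $y$ vanishes on half of $B_2$. Hence
$$y(x)\le C\int_Z|x-x'|^{1-n}|Dy(x')|\,dx' .$$
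By Schur's test, this integral operator has norm at most $C|Z|^{1/n}$ on every $L^s(Z)$. Use $s=2$ for the part of $|Dy|$ below $1$, and $s=p$ for the rest. Chebyshev's inequality gives
$$|B_2\cap\{|e(t)|\ge h\}|\le Ch^{-2}(m/h)^{p/n}\int_{|e(t)|<h}J\,dx=C\int_{|e(t)|<h}J\,dx .$$
Thus $|Q_2\cap\{|e|\ge h\}|\le Chm$. With $K=K_0+1$, (3.3) and Hölder's inequality yield
$$\iint_{Q_2}(|Dw_i|-K)_+\le\iint_{Q_2\cap\{|De|>1\}}|De|\le Chm+Cm^{1/p}(hm)^{1/p'}\le C_0m^{1+\kappa}.$$
Letting $i\to\infty$ proves (3.2) for the frozen problem, with constant $C_0$.

**Step 2: compactness.** Fix $m$. Suppose that (3.2) with $C=2C_0$ fails for data $a_j,\Omega_j,w_j$ with $\delta_j\to0$.

Along a subsequence, $\Omega_j\cap B_8$ converges to $\Pi\cap B_8$, where $\Pi$ is a half-space, $\mathbb R^n$, or empty. This means that compact subsets of $B_8\cap\Pi$ eventually lie in $\Omega_j$, and compact subsets of $B_8\setminus\overline\Pi$ eventually lie outside $\Omega_j$.

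Let $b_j(\xi,t)$ be the mean of $a_j(\xi,\cdot,t)$ over $B_8$. By Lemma 2.2 and the energy bound, we may assume that $w_j\to w$ and $Dw_j\to Dw$ in $L^1(Q_7)$. The limit vanishes off $\Pi\times\mathbb R$.

By equicontinuity in $\xi$, we may also assume that $b_j(\xi,\cdot)\rightharpoonup b(\xi,\cdot)$ weakly\* in $L^\infty$ for every $\xi$. The field $b$ satisfies (1.2). Approximating $Dw$ by simple functions gives $b_j(Dw)\rightharpoonup b(Dw)$. Also, $a_j(Dw_j)-b_j(Dw)\to0$ in $L^1$.

So $w$ solves the frozen problem with a measure of total variation at most $m$. But $\iint_{Q_2}(|Dw|-K)_+\ge2C_0m^{1+\kappa}$, which contradicts Step 1. ∎

## 4. A median maximal function

Let $u\in\mathcal S(\omega,\infty)$ and $\gamma=8^{-n-2}$. Call $Q=Q_r^\lambda(z)$ *bad* if
$$\inf_{c\in\mathbb R}|Q\cap\{|u-c|>\lambda r\}|>\gamma|Q|.$$
Define
$$E_\lambda=\{z:\ Q_r^\lambda(z)\text{ is bad for some }r>0\},\qquad g(z)=\sup\{\lambda\in2^{\mathbb Z}:z\in E_\lambda\},$$
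again with $\sup\emptyset=0$. The sets $E_\lambda$ are open. All sums over levels below run over $2^{\mathbb Z}$. We discard the null set on which $u$ is not approximately continuous with respect to parabolic cylinders.

Let $z\notin E_\lambda$. For each $r$ there is $c_r(z)$ with $|u-c_r(z)|\le\lambda r$ on all but a fraction $2\gamma$ of $Q_r^\lambda(z)$. These sets overlap for the radii $r$ and $r/2$. Hence $|c_r-c_{r/2}|\le\frac32\lambda r$, and so $|c_r(z)-u(z)|\le3\lambda r$.

If also $z'\notin E_\lambda$, compare $c_r(z')$ with $c_{2r}(z)$ for $r=d_\lambda(z,z')$. This gives

$$|u(z)-u(z')|\le12\lambda\,d_\lambda(z,z')\qquad(z,z'\notin E_\lambda).\tag{4.1}$$

Take $\lambda=2\max\{g(z),g(z')\}$, or let $\lambda\to0$ if this number is zero. We find that **$24^{2/p}g$ is a parabolic gradient of $u$**. In particular, $|Du|\le Cg$ a.e.

If $\operatorname{dist}(x,\partial\Omega)\le r\le R$, then (2.1) forces $|c_{2r}(z)|\le2\lambda r$. Therefore

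$$|u(z)|\le8\lambda r\qquad(z=(x,t)\notin E_\lambda,\ \operatorname{dist}(x,\partial\Omega)\le r\le R).\tag{4.2}$$

**Lemma 4.1.** *Let $U$, $w=T_k(u-l)$ and $\nu$ be as in Lemma 2.4, and put $m=|\nu|(U)$. Consider the centres of bad cylinders $Q_r^\lambda(z)$ with $r\le r_0$ and $Q_{2r}^\lambda(z)\subset U$. They form a set of measure at most*
$$C\Big(|U\cap\{|u-l|>k\}|+\frac1\lambda\iint_U(|Dw|-c_0\lambda)_++\lambda^{1-p}m\min\big\{r_0,(m/\lambda)^{1/(n+1)}\big\}\Big).$$
*The constants $C$ and $c_0>0$ depend only on $n,p,L$ if $r_0\le R$. Otherwise they depend also on $R_\Omega/R$.*

*Proof.* Write $Q=Q_r^\lambda(z)$ and $2Q=Q^\lambda_{2r}(z)$. Let $b$ be the mean of $|Dw|/\lambda$ over $2Q$. We claim that

$$\inf_c\frac1{|Q|}\iint_Q|w-c|\le C\lambda r\Big(b+b^{p-1}+\frac{|\nu|(2Q)}{\lambda r^{n+1}}\Big).\tag{4.3}$$

If $B_r(x)\subset\Omega$, let $c(t)$ be a smooth weighted mean of $w(t)$ over $B_r(x)$. The equation gives
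$$|c(t)-c(s)|\le Cr^{-n-1}\iint_Q|Dw|^{p-1}+Cr^{-n}|\nu|(Q).$$
Poincaré's inequality on time slices then proves (4.3).

Otherwise $l=0$, and by (2.1) the function $w$ vanishes on a fixed fraction of $B_{2r}(x)$. For $r>R$ this fraction depends on $R_\Omega/R$. Poincaré's inequality gives (4.3) with $c=0$.

By (4.3) and Chebyshev's inequality, for $c_0$ small every bad cylinder satisfies one of
$$|Q\cap\{|u-l|>k\}|>\tfrac\gamma2|Q|,\qquad b>2c_0,\qquad|\nu|(2Q)>c_0\lambda r^{n+1}.$$
The weak type inequality for $\mathbf M^\lambda$ handles the first two cases. In the third case $r\le C\min\{r_0,(m/\lambda)^{1/(n+1)}\}$ and $|2Q|\le C\lambda^{1-p}r|\nu|(2Q)$. Vitali's covering lemma finishes the proof. ∎

Apply the lemma with $U=\mathbb R^{n+1}$, $l=0$, $r_0=R$ and $k=\lambda R$. At the centre of a bad cylinder of radius larger than $R$ we have $\mathbf M^\lambda1_{\{|u|>k\}}>\gamma$. Using (2.5) and Lemma 2.4, we obtain

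$$|E_\lambda|\le C(R,R_\Omega)\,M\lambda^{1-p}\qquad(\lambda>0).\tag{4.4}$$

## 5. The level-set inequality

Put $f_\lambda=(g/\lambda)^{p/2}1_{\{g\ge\lambda\}}$. The position of the initial time plays no role in the next lemma.

**Lemma 5.1.** *There are $N\in2^{\mathbb N}$, $\varepsilon_0\in(0,1)$ and $C$, depending only on $n,p,L$, with the following property. For each $\varepsilon\le\varepsilon_0$ there is $\delta>0$ such that, if $(a,\Omega)$ is $(\delta,20)$-vanishing and*
$$\omega(Q_{10})\le\varepsilon,\qquad\iint_{Q_\rho}f_1\le\varepsilon\rho^{n+2}\quad\text{for all }\rho\ge1,$$
*then $|E_N\cap Q_1|\le C\varepsilon^{1+\kappa}$.*

*Proof.* If $B_{10}\subset\Omega$, let $l$ be the value of $u$ at a point of $Q_{10}\cap\{g<1\}$. Otherwise let $l=0$. By (4.1) or (4.2),

$$|u-l|\le k_0:=240\quad\text{on }Q_{10}\cap\{g<1\}.\tag{5.1}$$

Let $k=k_0+2$ and $w=T_k(u-l)$, and let $\nu$ be the measure of $w$.

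**Step 1: $|\nu|(Q_9)\le C\varepsilon$.** Put $y=(|u-l|-k)_+$. By (1.5) and (5.1), in $Q_{10}$ we have
$$|y(x,t)-y(x,s)|\le C\big(f_1(x,t)+f_1(x,s)\big).$$
Indeed, the left side vanishes if $g<1$ at both points.

Let $\varphi\in C_c^\infty(Q_{10})$ be a cutoff equal to $1$ on $Q_9$. Since $\int\varphi_t\,dt=0$, we may subtract from $y$ its time average over $(-100,100)$. This gives $|\iint y\varphi_t|\le C\varepsilon$.

On $Q_{10}\cap\{y>0\}$ we have $g\ge1$. Since $p-1<p/2$, it follows that $|A|\le Cg^{p-1}\le Cf_1$ there. Now (2.7) proves the claim.

**Step 2: $|Q_2\cap\{|u-l|>k\}|\le C\varepsilon^{1+p/n}$.** Apply Lemma 2.1 to $w$ with $S(s)=(|s|-k_0)_+^3$. Test with the square of a cutoff for $Q_8\subset Q_9$. Since $|S'|\le S''$ on $[-k,k]$, Young's inequality gives
$$\sup_{|t|<64}\int_{B_8}S(w)+\iint_{Q_8}S''(w)|Dw|^p\le C|Q_9\cap\{|w|>k_0\}|+C|\nu|(Q_9)\le C\varepsilon .$$

Let $v=(|w|-k_0-1)_+$. Then $|B_8\cap\{v(t)>0\}|\le C\varepsilon$ for $|t|<64$, and $\iint_{Q_8}(v^p+|Dv|^p)\le C\varepsilon$. The Hölder and Sobolev inequalities on time slices give $\iint_{Q_8}v^p\le C\varepsilon^{1+p/n}$. Since $v=1$ where $|u-l|>k$, the claim follows.

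**Step 3: conclusion.** Let $K$ be the constant of Proposition 3.2, and let $c_0$ be that of Lemma 4.1. Fix a dyadic $N\ge\max\{K/c_0,24^{2/p}\}$ and put $r_0=1/(2N)$.

Let $z\in Q_1$ and $r\ge r_0$. Then $Q_r^N(z)\subset Q_{3Nr}$. For $\varepsilon_0$ small, the set $\{g\ge1\}$ therefore occupies at most a fraction $\gamma$ of $Q_r^N(z)$. On the rest of this cylinder, (4.1) bounds the oscillation of $u$ by $24N^{1-p/2}r\le Nr$. So $Q^N_r(z)$ is not bad.

For $r\le r_0$, apply Lemma 4.1 with $\lambda=N$ and $U=Q_2$. By Steps 1 and 2 and Proposition 3.2,
$$|E_N\cap Q_1|\le C\big(\varepsilon^{1+p/n}+\varepsilon^{1+\kappa}+\varepsilon^{1+1/(n+1)}\big)\le C\varepsilon^{1+\kappa}.\qquad∎$$

Decreasing $R$ if necessary, we assume from now on that $R\le R_\Omega/2$.

**Proposition 5.2.** *Let $\varepsilon$ and $\delta$ be as in Lemma 5.1, and let $(a,\Omega)$ be $(\delta,R)$-vanishing. Suppose that $\lambda\in2^{\mathbb Z}$ satisfies*

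$$\iint f_\lambda\le\varepsilon\lambda^{2-p}(R/100)^{n+2}.\tag{5.2}$$

*Then*

$$|E_{N\lambda}|\le C\varepsilon^\kappa\sum_{\Lambda\ge\lambda}(\Lambda/\lambda)^{p/2}|E_\Lambda|+C_\varepsilon\big|(\Omega\times\mathbb R)\cap\{\mathcal M\omega\ge\theta\lambda\}\big|,\tag{5.3}$$

*where $C=C(n,p,L)$, while $C_\varepsilon$ and $\theta>0$ depend also on $\varepsilon$.*

*Proof.* Let $z\in E_{N\lambda}$. Then $f_\lambda\ge1$ near $z$. By (5.2), there is a largest radius $r_z\in(0,R/100]$ with
$$\iint_{Q^\lambda_{r_z}(z)}f_\lambda=\varepsilon\lambda^{2-p}r_z^{n+2},$$
and the inequality "$\le$" holds for all larger radii. Choose disjoint cylinders $Q_i=Q^\lambda_{r_i}(z_i)$ of this kind such that the cylinders $5Q_i=Q^\lambda_{5r_i}(z_i)$ cover $E_{N\lambda}$.

*Case 1: $\omega(50Q_i)\le\varepsilon\lambda(5r_i)^{n+1}$.* With $r=5r_i$, consider the rescaled function
$$(\lambda r)^{-1}u(x_i+rx,\,t_i+\lambda^{2-p}r^2t).$$
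This rescaling preserves (1.2) and $\delta$. It replaces $R$ by $R/r\ge20$, divides $g$ by $\lambda$, and divides masses by $\lambda r^{n+1}$. So Lemma 5.1 applies and gives
$$|E_{N\lambda}\cap5Q_i|\le C\varepsilon^{1+\kappa}|Q_i|\le C\varepsilon^\kappa\iint_{Q_i}f_\lambda .$$
Summing over these $i$ gives the first term of (5.3).

*Case 2: $\omega(50Q_i)>\varepsilon\lambda(5r_i)^{n+1}$.* Put $\rho=50r_i$. Divide the time interval of $50Q_i$ into at most $3\theta^{p-2}$ equal intervals of length at most $(\theta\lambda)^{2-p}\rho^2$. One of them, $I$, satisfies
$$\omega(B_\rho(x_i)\times I)\ge c\varepsilon\theta^{2-p}\lambda\rho^{n+1}>\theta\lambda(3\rho)^{n+1},$$
provided $\theta=\theta(\varepsilon)$ is small. Here we used $p>1$.

Thus $\mathcal M\omega\ge\theta\lambda$ on $(B_{2\rho}(x_i)\cap\Omega)\times I$. We apply this proposition only to measures $\omega$ carried by $\Omega\times\mathbb R$, and we include this in its hypotheses. Then $B_\rho(x_i)$ meets $\Omega$, so by (2.1) this set has measure at least $c_\varepsilon|Q_i|$.

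Let $F$ be the set in the last term of (5.3). We have shown that $5Q_i\subset\{\mathbf M^\lambda1_F>c_\varepsilon\}$. The weak type inequality bounds the measure of the union of these cylinders by $C_\varepsilon|F|$. ∎

## 6. Initial integrability

To absorb the sum in (5.3), we must know beforehand that $\sum\lambda^{q_1}|E_\lambda|<\infty$ for some $q_1>p/2$.

In this section $\omega$ is carried by $\Omega_T$, where we may take $1\le T<\infty$. We assume $M>0$ and $\mathcal M\omega\in L^q(\Omega\times\mathbb R)$ for some $q>p/2$. Constants may now depend on all the data, including $\omega$ and $T$. **Exponents depend only on $n,p,q$.**

**Lemma 6.1.** *There are $s>1$, $\alpha\in(\frac12,1]$ and $C$ such that*

$$\int_0^\tau\!\!\int_\Omega(|u|+|u|^s)\le C\tau^{1-\alpha}\qquad(\tau\ge1)\tag{6.1}$$

*for every probability measure $\phi$ on $\mathbb R^{n+1}$ and every $u\in\mathcal S(\omega*\phi,\infty)$.*

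*Proof.* **Step 1: the spatial projection of the measure.** Let $\sigma(B)=\omega(B\times\mathbb R)$, $\rho_j=2^{-j}$ and $\sigma_j(x)=\rho_j^{-n}\sigma(B_{\rho_j}(x))$. We claim that, for some $\alpha\in(\frac12,1]$ and $\beta\in(0,p\alpha)$,

$$\int_{\mathbb R^n}\sigma_j^{1+(2-p)\alpha}\le C\rho_j^{\beta-p\alpha}\qquad(j\ge0).\tag{6.2}$$

Let $F(x)=\int(\mathcal M\omega)^q(x,t)\,dt$, so that $F\in L^1(\Omega)$. For $x\in\Omega$ and small $\rho$, put $H=\rho^{-n}\sigma(B_\rho(x))$ and $\tau=H^{2-p}\rho^p$. If $H>0$, set
$$J=\lceil(4T/\tau)^{1/(p-1)}\rceil,\qquad\lambda=H/(2J\rho).$$
One of the $J$ equal subintervals $I$ of $(0,T)$ satisfies $\omega(B_\rho(x)\times I)\ge2\lambda\rho^{n+1}$. Also $\lambda^{2-p}\rho^2=\tau(2J)^{p-2}\ge2|I|$.

Hence $\mathcal M\omega(x,\cdot)\ge\lambda$ on an interval of length $\lambda^{2-p}\rho^2$, and so $F(x)\ge\lambda^{q+2-p}\rho^2$. Equivalently,
$$H\tau^{\alpha_0}\le(2J)^{q+2-p}\rho^{e}F(x),\qquad\alpha_0=\frac{q+1-p}{2-p}>\frac12,\qquad e=\frac{2q-p}{2-p}>0 .$$

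Let $e'=\frac{e(p-1)}{2(q+2-p)}$. Where $\tau\ge\rho^{e'}$, the right side is at most $C\rho^{e/2}F$. Elsewhere $H\tau^{\alpha_0}\le\rho^{e'\alpha_0}H$. Since $\int H\,dx\le CM$, the integral $\int_\Omega H\tau^{\alpha_0}dx$ is bounded by a positive power of $\rho$.

Put $\alpha=\min\{\alpha_0,1\}$. Hölder's inequality for the measure $H\,dx$ gives $\int_\Omega H\tau^\alpha dx\le C\rho^\beta$ for some $\beta\in(0,p\alpha)$.

To pass from $\Omega$ to $\mathbb R^n$, note that $\sigma(B_\rho(x))>0$ implies $|B_{2\rho}(x)\cap\Omega|\ge c\rho^n$. For $y$ in this set, $\sigma(B_\rho(x))\le\sigma(B_{3\rho}(y))$. Averaging over $y$ and using Fubini's theorem proves (6.2).

Convolution does not increase the left side of (6.2). So from now on $\sigma$ may denote the projection of $\omega*\phi$.

**Step 2: an iteration of Kilpeläinen–Malý type [KiM].** Fix $x$ and write $B^j=B_{\rho_j}(x)$. Define
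$$Y(j,k)=\sup_t\int_{B^j}(|u|-k)_+\,dx+\sup_{l\ge k,\ h>0}\frac1h\iint_{(B^j\times\mathbb R)\cap\{l<|u|<l+h\}}|Du|^p.$$
Suppose that $Y(j,k)\le Y$ and $h\ge2Y/|B^j|$. On each time slice, $\min\{(|u|-k-h)_+,h\}$ is nonzero on a subset of $B^j$ of measure at most $Y/h$. The Sobolev–Poincaré and Hölder inequalities, integrated in time, give

$$|(B^j\times\mathbb R)\cap\{|u|>k+2h\}|\le Ch^{1-p}Y(Y/h)^{p/n}.\tag{6.3}$$

Apply Hölder's inequality and (6.3) on the layers $k+2^ih<|u|\le k+2^{i+1}h$ for $i\ge1$. Summing over $i$ gives
$$\iint_{(B^j\times\mathbb R)\cap\{|u|>k+2h\}}|Du|^{p-1}\le CY(Y/h)^{1/n}.$$
Take $h=C_1Y\rho_j^{-n}$ with $C_1$ large. Then (2.4) yields
$$Y(j+1,k+2h)\le C_2\,\sigma(B^j)+2^{-n-1}Y .$$

Accordingly, set $k_0=0$ and $Y_0=CM\ge Y(0,0)$, and define
$$Y_{j+1}=C_2\sigma(B^j)+2^{-n-1}Y_j,\qquad k_{j+1}=k_j+2C_1Y_j\rho_j^{-n}.$$
By induction, $Y(j,k_j)\le Y_j$. Moreover $Y_{j+1}\rho_{j+1}^{-n}=C\sigma_j(x)+\frac12Y_j\rho_j^{-n}$. So both $k_{j+1}$ and $Y_j\rho_j^{-n}$ are at most
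$$H_j(x):=C_3\Big(1+j+\sum_{i=0}^j\sigma_i(x)\Big)$$
for a suitable $C_3\ge1$. Put $\mathcal T(y,k)=|\{t:|u(y,t)|>k\}|$. Then (6.3) gives

$$\frac1{|B^j|}\int_{B^j}\mathcal T(y,H_j(x))\,dy\le C\rho_j^pH_j(x)^{2-p}.\tag{6.4}$$

**Step 3: summation.** Let $|x-y|<\rho_j$. Then $\sigma_i(x)\le2^n\sigma_{i-1}(y)$ for $1\le i\le j$. Also $\sigma_{j+1}\le2^n\sigma_j$ and $\sigma_0\le M$. Hence $H_{j+1}(x)\le C_4H_j(y)$. Furthermore, $H_j\uparrow\infty$ and $H_j\le C\rho_j^{-n}$.

By the last bound in (2.5), the set $\{|u|\le C_4H_0\}$ contributes at most $C$ to (6.1). The rest contributes at most
$$C\sum_j\int_\Omega H_j(y)^s\min\{\tau,\mathcal T(y,C_4H_j(y))\}\,dy .$$
Use $\min\{\tau,\mathcal T\}\le\tau^{1-\alpha}\mathcal T^\alpha$, average over balls of radius $\rho_j$, and apply Jensen's inequality and (6.4). With $\Omega'=\Omega+B_1$, the sum is at most
$$C\tau^{1-\alpha}\sum_j\rho_j^{p\alpha}\int_{\Omega'}H_j^{s+(2-p)\alpha}\le C\tau^{1-\alpha}\sum_j\rho_j^{\beta-n(s-1)}.$$
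The last step uses $H_j\le C\rho_j^{-n}$, (6.2) and Minkowski's inequality. Choose $s=1+\beta/(2n)$. ∎

**Lemma 6.2.** *There is $q_1=q_1(n,p,q)\in(p/2,q]$ such that $\sum_\lambda\lambda^{q_1}|E_\lambda|<\infty$ for every $u\in\mathcal S(\omega,\infty)$.*

*Proof.* We have $ps/(1+s)>p/2>p-1$. By (4.4), it therefore suffices to prove that $|E_\lambda|\le C\lambda^{-ps/(1+s)}$ for large $\lambda$.

Put $\ell=\lambda^{p/(1+s)}$, and take $\lambda$ so large that $\ell^2\lambda^{-p}\le1/64$. Define
$$\tau_i=2^iT,\qquad k_i=2\ell\tau_i^{1/2},\qquad Z=\{|u|>\ell(T+|t|)^{1/2}\}.$$
By (6.1),
$$|Z|\le C\ell^{-s}\sum_{i\ge0}\tau_i^{1-\alpha-s/2}\le C\ell^{-s}.$$
Let $F_0=\{|t|\le\tau_0\}$ and $F_i=\{\tau_{i-1}<|t|\le\tau_i\}$. Let $U_i$ be the open neighbourhood of $F_i$ of width $\tau_i/4$ in time.

*Large cylinders.* Let $z\in F_i$ and $r\ge k_i/\lambda$. On $Q_r^\lambda(z)\setminus Z$ we have
$$|u|^2\le\ell^2(2\tau_i+\lambda^{2-p}r^2)\le\lambda^2r^2 .$$
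So this cylinder can be bad only if $\mathbf M^\lambda1_Z(z)>\gamma$.

*Small cylinders.* If $r\le k_i/\lambda$, then $Q^\lambda_{2r}(z)\subset U_i$. Also $U_i\cap\{|u|>k_i\}\subset Z$. Let $\nu_i$ be the measure of $T_{k_i}(u)$. We claim that
$$|\nu_i|(U_i)+k_i^{-1}\iint_{U_i}|DT_{k_i}(u)|^p\le C\tau_i^{-\alpha}.$$
For $i<3$ this follows from (2.5) and Lemma 2.4. For $i\ge3$, test (2.7) and (2.3) with a time cutoff supported in $(\tau_i/8,2\tau_i)$, where $\omega$ vanishes. This bounds the left side by $C\tau_i^{-1}\int_0^{2\tau_i}\!\int|u|$, and (6.1) proves the claim.

Now apply Lemma 4.1 on each $U_i$ with $r_0=k_i/\lambda$. The sets $U_i$ have bounded overlap, so
$$|E_\lambda|\le C|Z|+C\lambda^{-p}\sum_ik_i\tau_i^{-\alpha}\le C\ell^{-s}+C\lambda^{-p}\ell\le C\lambda^{-ps/(1+s)}.\qquad∎$$

## 7. Proofs of the main results

**Proof of Theorem A.** We may assume that $\mathcal I=\iint_{\Omega\times\mathbb R}(\mathcal M\mu)^q$ is finite. Let $u\in\mathcal S(|\mu|,\infty)$ and put $X=\sum_\lambda\lambda^q|E_\lambda|$. We prove that

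$$\iint g^q\le X\le C\mathcal I+CM^{q+2-p}.\tag{7.1}$$

Take $q_1$ from Lemma 6.2. For $B\ge1$ let $\Phi(\lambda)=\lambda^{q_1}\min\{\lambda,B\}^{q-q_1}$. Then $X_B=\sum\Phi(\lambda)|E_\lambda|$ is finite, and
$$\Phi(N\lambda)\le N^q\Phi(\lambda),\qquad\sum_{\lambda\le\Lambda}(\Lambda/\lambda)^{p/2}\Phi(\lambda)\le C(p,q_1)\Phi(\Lambda).$$

Since $\iint f_\lambda\le\lambda^{-q_1}\iint g^{q_1}$, there is $\lambda_0$ such that (5.2) holds for all $\lambda\ge\lambda_0$. Fix any such $\lambda_0$. Multiply (5.3) by $\Phi(N\lambda)$ and sum over $\lambda\ge\lambda_0$. Use (4.4) for the levels below $N\lambda_0$. This gives
$$X_B\le C_*\varepsilon^\kappa X_B+C\mathcal I+CM\lambda_0^{q+1-p},\qquad C_*=C_*(n,p,L,q).$$
Fix $\varepsilon\le\varepsilon_0$ with $C_*\varepsilon^\kappa\le1/2$. This determines $\delta=\delta(n,p,L,q)$. Absorbing and letting $B\to\infty$, we obtain

$$X\le C\mathcal I+CM\lambda_0^{q+1-p}<\infty.\tag{7.2}$$

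Now $\iint f_\lambda\le\lambda^{-q}X$. So we may choose $\lambda_0$ again, by setting $\lambda_0^{q+2-p}=\varepsilon^{-1}(100/R)^{n+2}X$. Inserting this in (7.2) and using Young's inequality proves (7.1).

Finally, let $u$ be a renormalized solution. By Lemma 2.5, for a.e. $T'<T$ it agrees on $\Omega_{T'}$ with an element of $\mathcal S(|\mu|,\infty)$. Use (7.1) and $|Du|\le Cg$, and let $T'\uparrow T$. ∎

We record a simple bound for $\mathcal M\mu$. If $\mathcal M\mu(z)>\lambda$, then

$$|\mu|(Q_r^\Lambda(z))>\tfrac12\Lambda r^{n+1}\quad\text{for some dyadic }\Lambda>\lambda\text{ and some }r\le R_\Omega.\tag{7.3}$$

Apply Vitali's lemma for each $\Lambda$ and sum. This gives

$$|\{\mathcal M\mu>\lambda\}|\le CR_\Omega M\lambda^{1-p}.\tag{7.4}$$

**Proof of Corollary B.** Let $\mathbf M_x$ and $\mathbf M_t$ be the Hardy–Littlewood operators in $x$ and in $t$.

(1) The definition of $\mathcal M\mu$ gives
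$$(\mathcal M\mu)^{p-1}(x,\cdot)\le2\,\mathbf M_t\big[s\mapsto\mathbf M_1\mu_s(x)\big].$$
Apply the maximal theorem in $L^{q/(p-1)}(\mathbb R)$.

(2) Write $\mu=f\,dx\,dt$. For $Q=Q_r^\lambda(z)$ we have
$$\lambda r^{n+1}=c\,\lambda^{\frac{(n+1)p-n}{n+2}}|Q|^{\frac{n+1}{n+2}}.$$
The mean of $|f|$ over $Q$ is bounded both by $|Q|^{-1/m}\|f\|_m$ and by $\mathbf M_t\mathbf M_xf(z)$. Hence
$$(\mathcal M\mu)^{\frac{(n+1)p-n}{n+2}}\le C\|f\|_m^{\frac m{n+2}}(\mathbf M_t\mathbf M_xf)^{1-\frac m{n+2}}.$$
The maximal theorem in $L^m$ gives $\mathcal M\mu\in L^q$.

(3) For $\lambda\ge1$ we have $Q_r^\lambda\subset Q^1_{\lambda^{1-p/2}r}$. Therefore $\mathcal M\mu\le(\mathbf M_1\mu)^{d_*}$ wherever $\mathcal M\mu>1$. By (7.4), the set $\{\mathcal M\mu\le1\}$ contributes at most $CM$ to the integral in (1.4).

By reflection in time, the integral of $(\mathbf M_1\mu)^{d_*q}$ over $\Omega\times(-T,2T)$ is at most three times its integral over $\Omega_T$. For other times, $\mathbf M_1\mu\le CM|t|^{-(n+1)/2}$. These times contribute at most $CM^{d_*q}$.

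In the present range $d_*\ge2$ and $p>4/3$, so $\beta_0\le1\le q+2-p\le d_*q$. Finally, $\mathbf M_1\mu\ge cM$ on $\Omega_T$. Together these facts give (1.3). ∎

**Proof of Theorem C.** (1) The estimate is (7.1), so only existence remains.

Let $\phi_j$ be mollifiers supported in $\{t>0\}$. Let $u_j$ be the bounded weak solution on $\Omega\times(0,\infty)$ with datum $\mu*\phi_j$ and zero initial and boundary values. By Lemma 2.1, $u_j\in\mathcal S(|\mu|*\phi_j,\infty)$. By Lemma 6.1, the $u_j$ are equi-integrable on bounded sets. Lemma 2.5(1) now gives an admissible solution.

(2) Let $g\in L^q$ be a parabolic gradient. Suppose that (7.3) holds with $\Lambda$ large. Then $r$ is small and the cylinder meets the support of $\mu$. So $Q=Q_{2r}^\Lambda(z)$ lies in $\Omega\times\mathbb R$.

Test the equation with a cutoff for $Q_r^\Lambda(z)\subset Q$. In the term containing $\varphi_t$, subtract the time average of $u$ and use (1.5). This gives
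$$\mu(Q_r^\Lambda(z))\le C\Lambda r^{n+1}\frac1{|Q|}\iint_Q\big((g/\Lambda)^{p/2}+(g/\Lambda)^{p-1}\big).$$
Since $p-1<p/2$, it follows that $\mathbf M^\Lambda(g^{p/2})(z)\ge c\Lambda^{p/2}$. The set of such points has measure at most $C\Lambda^{-p/2}\iint_{g>c\Lambda}g^{p/2}$.

Multiply by $\Lambda^q$ and sum over $\Lambda$. Since $q>p/2$, the result is at most $C\iint g^q$. This controls the large values of $\mathcal M\mu$. The bounded values are controlled by (7.4).

(3) Let $b=p/(2-p)$, so that $1<b\le n$. Choose a compact Ahlfors regular set $\Gamma\subset\Omega$ of dimension $n-b$. For instance, take a self-similar Cantor set, or a point if $b=n$. Let $\sigma$ be its Hausdorff measure and put $\mu=\sigma\otimes1_{(0,T)}dt$.

The $\rho$-neighbourhood $\Gamma_\rho$ of $\Gamma$ has measure at most $C\rho^b$. Moreover,
$$(\mathbf M_1\sigma)^{1/(p-1)}\le C\operatorname{dist}(\cdot,\Gamma)^{-2/(2-p)}.$$
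By the proof of Corollary B(1), $\mathcal M\mu\in L^s(\Omega\times\mathbb R)$ for $p-1<s<p/2$.

Suppose that $u$ is an admissible solution on $\Omega_T$. Since $u\in L^1(\Omega_T)$, we have $k|\{|u|>k\}|\to0$ as $k\to\infty$. Use (2.6) with $k=\eta\lambda^{p/2}$, where $\eta>0$ is arbitrary. This shows that $|\{|Du|>\lambda\}|=o(\lambda^{-p/2})$. By the layer-cake formula,
$$\int_0^T\!\!\int_{\Gamma_\rho}|Du|^{p-1}=o\big(|\Gamma_\rho|^{(2-p)/p}\big)=o(\rho)\qquad(\rho\to0).$$

Fix $0\le\zeta\in C_c^\infty(0,T)$ with $\int\zeta=1$. Test the equation with $\zeta(t)$ times a cutoff that equals $1$ on $\Gamma$ and is supported in $\Gamma_\rho$. We obtain
$$\sigma(\Gamma)\le C\int_0^T\!\!\int_{\Gamma_\rho}\big(|u|+\rho^{-1}|Du|^{p-1}\big)\longrightarrow0,$$
which is a contradiction. ∎
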